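\documentclass[floats,twocolumn,prx]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{t_\varepsilon}
\newcommand{\we}{w_\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title{Removing the Epsilon Budget in BB84:\\ Optimal Key Length up to a Constant Number of Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite-size analyses of quantum key distribution (QKD) divide a target security level $\eps$ among parameter estimation, correctness and privacy amplification, and then optimize the division. We show that single-photon BB84 needs no such division. We prove a closed-form key length, secure against coherent attacks, in which the sampling threshold is set at the full $\eps$, the verification tag has $\lceil\log_2(2/\eps)\rceil$ bits, and the usual hashing penalty $2\log_2(1/\eps)$ is absent. It exceeds the best previous bound, under every allocation, by $2\log_2(1/\eps)$ bits up to an explicit constant, and the advantage grows logarithmically with the block size. We also give explicit attacks showing that, with a fixed key basis and random linear reconciliation, no privacy amplification function can improve on our length by more than a constant number of bits. This determines the optimal key length to third order. In a representative 100~km setting, the upper and lower bounds differ by fewer than 27 bits.
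\end{abstract}

\maketitle

\section{Introduction}
Quantum key distribution (QKD) lets two distant parties agree on a key whose secrecy does not depend on the computing power of an eavesdropper~\cite{bb84,review}. Early security proofs were concerned with the rate of an infinitely long exchange~\cite{SP}. A real session has finitely many signals, so later work accounted for statistical fluctuations and for the failure probability of each processing step~\cite{Renner,Hayashi06,Koashi,TLGR,HT,TL}.

These failures are measured together by composable security~\cite{Renner,PR}. Let $\rho_{K_AK_BE}$ be the subnormalized state, on acceptance, of the two keys and of everything Eve holds, including the public messages. A protocol is $\eps$-secure if, for every attack,
\begin{equation}
 \Delta:=\tfrac12\|\rho_{K_AK_BE}-\sigma_{K_AK_B}\otimes\rho_E\|_1\le\eps ,
 \label{eq:def}
\end{equation}
where $\sigma_{K_AK_B}$ describes two equal uniform keys.

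Proofs normally bound $\Delta$ by a sum of separate errors. Mountogiannakis and Pirandola~\cite{MP} optimized the terms of this sum with a genetic algorithm, for BB84 and for a continuous-variable protocol, and found positive rates where an even split gives none. The terms themselves have also been sharpened, through exact sampling tails~\cite{MZC}, R\'enyi entropies~\cite{Dupuis,AHT,GohTan} and a new leftover hash lemma~\cite{RT}. The strongest BB84 bound we know of is that of Tan, Regula and Tomamichel~\cite{TRT}, which outperforms entropy accumulation in the regimes they study. It still optimizes a sum of three errors. For collective attacks, part of the sum can be replaced by a maximum~\cite{Kanitschar}. On the converse side, there are bounds for hashing a given state~\cite{SGC,RT} and second-order results for the phase-error probability of BB84~\cite{Hayashi06,HT}. To our knowledge, the key length of BB84 under Eq.~\eqref{eq:def} has not been determined to constant order.

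Here we determine it, and we find that the optimal length involves no budget. The optimization problem of Ref.~\cite{MP} therefore disappears for BB84. We do not treat the continuous-variable protocol.

\section{Epsilon Security in BB84}
\label{sec:protocol}
We work in the entanglement-based picture, after sifting. Alice and Bob hold $N=n+m$ qubits each, in an arbitrary joint state with Eve. The classical channel is authenticated. Logarithms are in base 2, $h$ is the binary entropy, and bit strings are added modulo 2.

We call a random binary matrix $A$ \emph{uniformizing} if $Au$ and $A^{\mathsf T}u'$ are uniformly distributed for all nonzero $u,u'$. Uniformly random matrices and uniformly random Toeplitz matrices have this property. All random choices below are public, mutually independent and independent of the state.
\begin{enumerate}
 \item \textbf{Parameter estimation (PE).} A uniformly random set of $m$ rounds is measured in the $X$ basis and the outcomes are announced. The parties abort if there are more than $k$ errors, where $k<m$.
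 \item \textbf{Error correction.} The other $n$ rounds are measured in the $Z$ basis, giving $z_A$ and $z_B$. Alice announces $Hz_A$, where $H$ is any $s\times n$ matrix. Bob computes $\hat z=z_B+\dec(Hz_A+Hz_B)$, where $\dec$ is any decoder with $\dec(0)=0$.
 \item \textbf{Verification.} Alice announces the tag $Vz_A$, where $V$ is a uniformizing $v\times n$ matrix. They abort if $V\hat z\ne Vz_A$.
 \item \textbf{Privacy amplification (PA).} The keys are $Gz_A$ and $G\hat z$, where $G$ is a uniformizing $\ell\times n$ matrix.
\end{enumerate}
This is BB84 with a fixed key basis~\cite{LCA,TLGR}. Security for all input states also covers the version in which every round uses a uniformly random basis~\cite{TL}. To see this, label each key round by its measured basis and each test round by the opposite one. The labels are independent of the test set. For fixed labels, Hadamard gates on both sides turn that version into the one above.

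The conventional budget is
\begin{equation}
 \eps=\eps_\text{PE}+\eps_\text{cor}+\eps_\text{h},
\end{equation}
with the following components.
\begin{itemize}
 \item \textbf{Estimation error} $\eps_\text{PE}$. The test passes although the key rounds contain too many phase errors.
 \item \textbf{Correctness error} $\eps_\text{cor}=2^{-v}$. Different strings have the same tag.
 \item \textbf{Hashing error} $\eps_\text{h}$. Hashing leaves a residual correlation with Eve.
\end{itemize}
Ref.~\cite{MP} also has a separate smoothing error.

\section{Composable Key Lengths}
If there are $w=j+t$ errors in total, the probability that $j$ of them fall in the test rounds and $t$ in the key rounds is
\begin{equation}
 P(j,t)=\binom mj\binom nt\Big/\binom N{j+t}.
\end{equation}
Define
\begin{equation}
 F(w,j)=\sum_{j'\le j}P(j',w-j'),\qquad \Phi(w)=F(w,k).
\end{equation}
Thus $\Phi(w)$ is the probability that $w$ errors pass the test. Both functions are nonincreasing in $w$. The sampling threshold at the full security level is
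\begin{equation}
 \we=\min\{w:\Phi(w)\le\eps\},\qquad \te=\we-k .
\end{equation}

\subsection{Key Length with an Epsilon Budget}
Theorem 2 of Ref.~\cite{TRT} certifies
\begin{multline}
 \ell_\text{TRT}=\big\lfloor n[1-h(q)]-s-v+\log3\\
 +2\log\big(\eps-2^{-v}-\eps_\text{PE}(q)\big)\big\rfloor ,
 \label{eq:trt}
\end{multline}
to be maximized over $v$ and over $q<1/2$. Here $\eps_\text{PE}(q)$ is the exact worst-case probability that the test passes while the key rounds have at least $nq$ errors. This is our benchmark.

\subsection{Key Length without an Epsilon Budget}
The closed form holds under the conditions
\begin{equation}
 m\le n,\qquad \frac{nk}{m}+2\le\te\le\frac n6,\qquad \eps\le10^{-3}.
 \label{eq:cond}
\end{equation}
The lower bound on $\te$ says that the threshold lies above the tolerated error rate. Propositions~\ref{prop:ach} and~\ref{prop:conv} below give computable bounds without these conditions. Set
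\begin{equation}
 \ell_0=n-s-\log\frac1\eps-\log\binom n{\te}.
\end{equation}

\begin{theorem}
\label{thm}
Assume Eq.~\eqref{eq:cond}.

(a) Let $v=\lceil\log(2/\eps)\rceil$. For every $H$ and every decoder, the protocol is $\eps$-secure against coherent attacks if
\begin{equation}
 \ell\le n-s-v-\log\binom n{\te}-2\log\frac Nm-7 .
 \label{eq:ach}
\end{equation}
The largest such integer exceeds $\ell_0-2\log(N/m)-10$.

(b) Let $H$ be uniformizing and let $v$ be arbitrary. Replace $G$ by any function to $\ell$ bits, which may depend on a public seed and on all earlier public data. If the protocol is $\eps$-secure and $\ell\ge2\log N+3$, then
\begin{equation}
 \ell<\ell_0+2\log\frac{n}{\te-1}+\log\frac Nm+2 .
 \label{eq:conv}
\end{equation}
\end{theorem}

The two bounds differ by
\begin{equation}
 12+3\log\frac Nm+2\log\frac n{\te-1}
 \label{eq:gap}
\end{equation}
bits. For a fixed test fraction and a fixed positive error tolerance, this is bounded uniformly in $N$ and $\eps$.

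\begin{corollary}
\label{cor}
Fix $\eps\le10^{-3}$, $0<Q<1/6$ and $m/N\le1/2$. Let $k=\lfloor Qm\rfloor$ and $s\le[1-h(Q)-c]n$ for some fixed $c>0$. The largest $\eps$-secure key length in the class of Theorem~\ref{thm}(b) is
\begin{multline}
 n[1-h(Q)]-s-z_\eps\sqrt{\frac{nN\,Q(1-Q)}{m}}\,\log\frac{1-Q}{Q}\\
 +\tfrac12\log n+O(1),
\end{multline}
where a standard normal variable exceeds $z_\eps$ with probability $\eps$.
\end{corollary}

\begin{proof}
For $w=NQ+O(\sqrt N)$, the number of test errors has mean $mw/N$ and variance $Q(1-Q)mn/N+O(\sqrt N)$. Its standardized distribution function is within $O(N^{-1/2})$ of the normal one, by the hypergeometric Berry--Esseen theorem~\cite{LC}. Since $\Phi$ is monotone,
\[
 \te=nQ+z_\eps\sqrt{nNQ(1-Q)/m}+O(1),
\]
and Eq.~\eqref{eq:cond} holds for large $N$. By Theorem~\ref{thm}, the optimum is $\ell_0+O(1)$. Stirling's formula gives $\log\binom n{\te}=nh(\te/n)-\frac12\log n+O(1)$, and it remains to expand $h$ around $Q$.
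\end{proof}

\section{The Security Analysis}
Throughout this section, $L$ is the matrix formed by stacking $H$ and $V$, and
\begin{equation}
 r=s+v,\qquad M=2^{n-r-\ell},\qquad \mu=m/N .
\end{equation}

\subsection{General Description}
The proof rests on four observations.
\begin{itemize}
 \item \textbf{Hashing.} For linear hashing, the error from low-weight phase patterns is linear in their number. Its interference with the other patterns is damped by the small probability of those patterns.
 \item \textbf{Sampling.} Patterns near the threshold rarely pass the test. The hashing error is therefore already of order $\eps$ and needs no further $2\log(1/\eps)$ bits.
 \item \textbf{Verification.} An attack that passes the test often has almost no estimation error. The estimation and correctness errors cannot both be large.
 \item \textbf{Converse.} A uniform superposition of phase patterns of one weight nearly saturates the bound.
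\end{itemize}
Describing PA through phase errors, and maximizing over their total weight, is standard~\cite{SP,Hayashi06,Koashi,HT}. So is the use of the transposed hash matrix~\cite{TH}. That the smoothing probability can enter linearly is known from Refs.~\cite{SGC,RT,TRT}, and Ref.~\cite{JW} uses a good/bad decomposition with a cross term for this purpose. Treating matching and mismatching strings separately appears in Ref.~\cite{TWT}. The new elements are the bound of Lemma~\ref{lem:hash}, its combination with the sampling distribution, and the matching converse.

\subsection{The Hashing Bound}
Let $\ket{\tilde e}=2^{-n/2}\sum_z(-1)^{e\cdot z}\ket z$ denote the $X$ basis. Consider a possibly subnormalized vector
\[
 \ket\psi=\sum_e\ket{\tilde e}_A\ket{\eta_e}_E ,
\]
where the $\eta_e$ need not be orthogonal. Measure $A$ in the $Z$ basis and record $K=Gz$ and $C=Lz$. Call the resulting state $\omega$, and put
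\[
 \mathcal M_G(\ket\psi\bra\psi)=\omega_{KCE}-2^{-\ell}I_K\otimes\omega_{CE}.
\]
This defines a linear map $\mathcal M_G$ on operators.

\begin{lemma}
\label{lem:hash}
Fix any $r\times n$ matrix $L$ and any set $\mathcal G\subseteq\{0,1\}^n$. Let
\begin{equation}
 \delta=\sum_{e\notin\mathcal G}\|\eta_e\|^2,\qquad S=\frac1{\sqrt M}\sum_{e\in\mathcal G}\|\eta_e\| .
\end{equation}
If $G$ is uniformizing, then
\begin{equation}
 \mathbb E_G\,\tfrac12\|\mathcal M_G(\ket\psi\bra\psi)\|_1\le\delta+S\sqrt\delta+\tfrac12S^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\sum'$ for the sum over $\alpha\in\{0,1\}^\ell\setminus\{0\}$ and $\gamma\in\{0,1\}^r$. Put $u_{\alpha\gamma}=G^{\mathsf T}\alpha+L^{\mathsf T}\gamma$. Each $u_{\alpha\gamma}$ is uniform, so every nonnegative function $f$ satisfies
\begin{equation}
 \mathbb E_G{\sum}' f(u_{\alpha\gamma})\le\frac1M\sum_uf(u).
 \label{eq:avg}
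\end{equation}
Expand the indicators of $Gz=\kappa$ and $Lz=c$ in characters and sum over $z$. Subtracting the ideal state removes the terms with $\alpha=0$. The $(\kappa,c)$ block of $\mathcal M_G(\ket{\tilde e}\bra{\tilde e'}\otimes\ket{\eta_e}\bra{\eta_{e'}})$ is therefore
\begin{equation}
 \frac{\ket{\eta_e}\bra{\eta_{e'}}}{2^{\ell+r}}{\sum}'(-1)^{\alpha\cdot\kappa+\gamma\cdot c}\,\mathbf 1[u_{\alpha\gamma}=e+e'] .
 \label{eq:block}
\end{equation}
Split $\psi=\psi_\text{g}+\psi_\text{b}$ into the terms with $e\in\mathcal G$ and $e\notin\mathcal G$.

\emph{Bad--bad term.} $\mathcal M_G(\ket{\psi_\text{b}}\bra{\psi_\text{b}})$ is a difference of two positive operators of trace $\delta$. It contributes at most $\delta$.

\emph{Good--good term.} By Eqs.~\eqref{eq:avg} and~\eqref{eq:block}, each pair $e,e'$ has expected trace norm at most $\|\eta_e\|\|\eta_{e'}\|/M$. The sum over $e,e'\in\mathcal G$ contributes at most $S^2/2$.

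\emph{Cross terms.} Put $\zeta_{e'}=\eta_{e'}$ for $e'\notin\mathcal G$, and $\zeta_{e'}=0$ otherwise. Fix $e\in\mathcal G$. The $(\kappa,c)$ block of $\mathcal M_G(\ket{\tilde e}\ket{\eta_e}\bra{\psi_\text{b}})$ is $2^{-\ell-r}\ket{\eta_e}\bra{\xi_{\kappa c}}$, where
\[
 \xi_{\kappa c}={\sum}'(-1)^{\alpha\cdot\kappa+\gamma\cdot c}\,\zeta_{e+u_{\alpha\gamma}} .
\]
By Parseval's identity, the mean of $\|\xi_{\kappa c}\|^2$ over $(\kappa,c)$ is $\sum'\|\zeta_{e+u_{\alpha\gamma}}\|^2$. Its expectation is at most $\delta/M$ by Eq.~\eqref{eq:avg}. Jensen's inequality then bounds the expected trace norm by $\|\eta_e\|\sqrt{\delta/M}$. Summing over $e$ gives $S\sqrt\delta$. The adjoint term gives the same, which cancels the factor $1/2$.
\end{proof}

With $x=|\mathcal G|/M$ we have $S^2\le x$, so the error is at most $\delta+\sqrt{x\delta}+x/2$. Combining the leftover hash lemma of Ref.~\cite{TRT} with the uncertainty relation gives about $\delta+\sqrt x/2$ instead. The gain comes from using the phase patterns themselves, which carry more information than a min-entropy bound.

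\subsection{The Bound for the Protocol}
Choose integers $0\le\tau_j<n$ for $j=0,\dots,k$. After $j$ test errors, call a phase pattern of weight $t$ \emph{good} if $t\le\tau_j$, and \emph{bad} otherwise. Let $B(w)$ be the probability that $w$ errors pass the test and leave a bad pattern. Define
\begin{align}
 y_j&=\frac1M\sum_{t\le\tau_j}P(j,t)\binom nt,\qquad p_j=\max_{t>\tau_j}P(j,t),\\
 \Xi&=\sum_{j=0}^k\Big(\sqrt{y_jp_j}+\tfrac12y_j\Big),\\
 W(w)&=B(w)+2^{-v}\,[\Phi(w)-B(w)] .
\end{align}

\begin{proposition}
\label{prop:ach}
For all protocol parameters, all thresholds $\tau_j$ and every attack,
\begin{equation}
 \Delta\le\max_wW(w)+\Xi .
\end{equation}
\end{proposition}

\begin{proof}
Give Eve a purification, and condition on $H$ if it is random. A CNOT from Alice to Bob on each key round maps the Bell state with bit pattern $b$ and phase pattern $e$ to $\ket{\tilde e}_A\ket b_B$. Measuring $z_A$ and $z_B$ is therefore equivalent to applying these gates, measuring $b=z_A+z_B$, and then measuring $z_A$.

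A \emph{branch} $\beta$ consists of the test set, test outcomes with $j\le k$ errors, and $b$. It leaves a subnormalized vector $\sum_e\ket{\tilde e}\ket{\eta_{\beta,e}}$, whose squared norm is the probability of the branch. By the triangle inequality, $\Delta$ is at most the sum of the contributions of the branches.

Let $\delta_\beta$ and $S_\beta$ be as in Lemma~\ref{lem:hash}, with $\mathcal G$ the set of good patterns. Let $a_\beta$ be the sum of $\|\eta_{\beta,e}\|^2$ over good $e$. If $\dec(Hb)=b$, then verification passes, the keys agree, and Lemma~\ref{lem:hash} applies for each $V$. Otherwise $\hat z+z_A$ is a fixed nonzero string, so verification passes with probability $2^{-v}$. The branch then contributes at most $2^{-v}(a_\beta+\delta_\beta)$. In both cases the contribution is at most
\begin{equation}
 \delta_\beta+2^{-v}a_\beta+S_\beta\sqrt{\delta_\beta}+\tfrac12S_\beta^2 .
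 \label{eq:branch}
\end{equation}

Let $a_{\beta,t}=\sum_{|e|=t}\|\eta_{\beta,e}\|^2$, and let $\sum_{\beta|j}$ run over the branches with $j$ test errors. The test errors and the pattern $e$ are together the outcomes of $X\otimes X$ on all $N$ pairs. Let $\pi_w$ be the distribution of their total weight. Since the test set is independent of the state,
\begin{equation}
 \sum_{\beta|j}a_{\beta,t}=\pi_{j+t}P(j,t).
 \label{eq:mass}
\end{equation}
The first two terms of Eq.~\eqref{eq:branch} thus sum to $\sum_w\pi_wW(w)$. Two applications of the Cauchy--Schwarz inequality give
\[
 S_\beta^2\le\Big(\sum_{t\le\tau_j}\sqrt{a_{\beta,t}\tbinom nt/M}\Big)^2\le y_j\sum_{t\le\tau_j}\frac{a_{\beta,t}}{P(j,t)} .
\]
By Eq.~\eqref{eq:mass}, $\sum_{\beta|j}S_\beta^2\le y_j$ and $\sum_{\beta|j}\delta_\beta\le p_j$. Hence $\sum_{\beta|j}S_\beta\sqrt{\delta_\beta}\le\sqrt{y_jp_j}$, and the last two terms of Eq.~\eqref{eq:branch} sum to at most $\Xi$.
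\end{proof}

\subsection{The Closed Form}
We need some elementary facts about sampling.

\begin{lemma}
\label{lem:hyp}
Let $m\le n$, $jn\le tm$ and $w=j+t<N$.

(i) $P(j,t+1)\le P(j,t)$ and $P(j-1,t)\le P(j,t)$.

(ii) If $j\ge1$ and $t\le n/2$, then $P(j-1,t-1)\le\frac w{w-1}P(j,t)$.

(iii) If $1\le j<t\le n/2$, then $F(w-2,j-1)\le F(w,j)$.

(iv) If $j=k$, then $\mu P(k,t)\le\Phi(w)-\Phi(w+1)\le P(k,t)$.
\end{lemma}

\begin{proof}
(i) Taking ratios, the two claims reduce to $j(n+1)\le(t+1)m$ and $jn\le t(m+1)$.

(ii) Put $j'=m-j+1$, $t'=n-t+1$ and $w'=j'+t'$. Then
\[
 \frac{P(j-1,t-1)}{P(j,t)}=\frac{jt/w^2}{j't'/w'^2}\cdot\frac w{w-1}\cdot\frac{w'-1}{w'} .
\]
The hypotheses give $j\le t$, and hence $jt'\le tj'$ and $jj'\le j(n-j+1)\le tt'$. So $j'/w'$ lies between $j/w$ and $1-j/w$, and the first factor is at most 1.

(iii) Place the $w$ errors one at a time. The difference $F(w,j)-F(w-2,j-1)$ is the probability of $j$ test errors with the last two errors in key rounds, minus the probability of $j+1$ test errors with the last two in test rounds. This equals
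\[
 \frac{t\,P(j,t)}{w(w-1)}\Big[t-1-\frac{j(m-j)}{n-t+1}\Big].
\]
It is nonnegative because $j(m-j)\le j(n-j)\le(t-1)(n-t+1)$.

(iv) Adding one error gives $\Phi(w)-\Phi(w+1)=P(k,t)(m-k)/(N-w)$. The last fraction lies in $[\mu,1]$ when $kn\le tm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(a)]
We apply Proposition~\ref{prop:ach} with
\begin{equation}
 \tau_{k-i}=\te-\lfloor i/3\rfloor .
\end{equation}
The slope makes the sum $\Xi$ geometric. Put $P_0=P(k,\te)$, so that $P_0\le\Phi(\we)\le\eps$. Put $x=\binom n{\te}/M$, so that Eq.~\eqref{eq:ach} reads $x\le\mu^2/128$.

\emph{Step 1: bounding $\Xi$.} Let $j=k-i$ and $l=\lfloor i/3\rfloor$. By Eq.~\eqref{eq:cond}, every point $(k-l',\te-l')$ with $0\le l'\le l$ satisfies the first hypotheses of Lemma~\ref{lem:hyp}. For $l'<l$ its total weight is at least 6, because $k\ge3l$ and $\te\ge k$. Parts (i) and (ii) give
\[
 p_j\le P(j,\tau_j)\le P(k-l,\te-l)\le(6/5)^lP_0 .
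\]
For $1\le t\le n/6$ we have $\binom n{t-1}\le\frac15\binom nt$, and
\[
 \frac{P(j,t-1)\binom n{t-1}}{P(j,t)\binom nt}\le\frac t{n-t+1}\cdot\frac{N-t+1}{n-t+1}\le\frac15\cdot\frac{11}5 .
\]
Hence $y_j\le\frac{25}{14}(6/25)^lP_0x$. Each $l$ occurs for at most three values of $j$, so
\begin{align}
 \frac{\Xi}{P_0}&\le\frac{3\sqrt{25x/14}}{1-6/(5\sqrt5)}+\frac{3\cdot\frac{25}{14}\,x}{2(1-6/25)}\notag\\
 &\le8.7\sqrt x+3.6x\le0.8\mu .
\end{align}
Set $\eps_*=\eps-0.8\mu P_0$. It remains to show that $W(w)\le\eps_*$ for all $w$. We have
\begin{equation}
 \Phi(\we+1)\le\eps_*,\qquad 2^{-v}\le\tfrac56\eps_* .
 \label{eq:star}
\end{equation}
The first inequality is Lemma~\ref{lem:hyp}(iv). The second follows from $\eps_*\ge0.6\eps$ and $2^{-v}\le\eps/2$.

\emph{Step 2: weights $w\ge\we$.} If $w>\we$, then $W(w)\le\Phi(w)\le\eps_*$. If $w=\we$, the outcome $j=k$ leaves a good pattern, so $W(w)\le\eps-(1-2^{-v})P_0\le\eps_*$.

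\emph{Step 3: weights $w=\we+1-d$ with $d\ge2$.} The outcome $j=k-i$ leaves a bad pattern exactly when $i+\lfloor i/3\rfloor\ge d$. Thus $B(w)=F(w,k-i_2)$ with $i_2=\lceil3d/4\rceil$. If $B(w)=0$, then $W(w)\le2^{-v}\le\eps_*$. Assume therefore that $B(w)>0$, so that $i_2\le k$.

Put $i_1=\lceil d/2\rceil$. Checking the four residues of $d$ modulo 4 shows that $i_1/i_2\le3/4$ for $d\ge2$. Applying Lemma~\ref{lem:hyp}(iii) $i_1$ times gives
\[
 F(w,k-i_1)\le F(\we+1-2i_1,k-i_1)\le\Phi(\we+1).
\]
The sequence $P(j,w-j)$ is log-concave in $j$, since it is proportional to a product of two binomial coefficients. Its partial sums $F(w,j)$ are then log-concave as well. Using $B(w)\le\Phi(w)$, we obtain
\[
 \Phi(w)^{1/4}B(w)^{3/4}\le F(w,k-i_1)\le\eps_* .
\]
If $\Phi(w)\le\eps_*$, then $W(w)\le\eps_*$ directly. Otherwise, with $\varphi=\Phi(w)\in[\eps_*,1]$,
\[
 W(w)\le(1-2^{-v})\,\eps_*^{4/3}\varphi^{-1/3}+2^{-v}\varphi .
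\]
The right side is convex in $\varphi$. At $\varphi=\eps_*$ it equals $\eps_*$. At $\varphi=1$ it is at most $(\frac1{10}+\frac56)\eps_*$, by Eq.~\eqref{eq:star} and $\eps\le10^{-3}$. So $W(w)\le\eps_*$ in all cases, and $\Delta\le\eps$.

The last sentence of part (a) follows from $v<\log(1/\eps)+2$.
\end{proof}

\subsection{The Matching Attacks}

\begin{proposition}
\label{prop:conv}
Let $H$ be uniformizing, and let the key be any function as in Theorem~\ref{thm}(b). For each $w$ there is an attack with
\begin{equation}
 \Delta\ge(1-2^{-\ell/2})\,\Phi(w)-M\sum_{j\le k}\binom mj\Big/\binom Nw .
 \label{eq:attack1}
\end{equation}
There is also an attack with
\begin{equation}
 \Delta\ge2^{-v}(1-2^{-\ell/2}).
 \label{eq:attack2}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Phase attack.} Start from perfect Bell pairs. Eve prepares a register in the uniform superposition of all $N$-bit strings of weight $w$, and uses it to control $Z$ gates on Bob's qubits. There are no bit errors, so verification passes.

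Fix the test set and outcomes with $j\le k$ errors. Put $t=w-j$ and $D=\binom nt$. The string $z=z_A$ is uniform, and Eve holds
\[
 \ket{\phi_z}=D^{-1/2}\sum_{|e|=t}(-1)^{e\cdot z}\ket e .
\]
Fix $L$ and the key function $f$. Let $\Pi_{\kappa c}$ project onto the span of the $\phi_z$ with $f(z)=\kappa$ and $Lz=c$. The ranks of these projectors sum to at most $2^n$. A distinguisher reads $(\kappa,c)$ and tests $\Pi_{\kappa c}$. The real state always passes this test.

Let $\omega_c=2^{-n}\sum_{Lz=c}\ket{\phi_z}\bra{\phi_z}$. For any $\theta>0$, the ideal state passes with probability
\begin{equation}
 2^{-\ell}\sum_{\kappa,c}\Tr\Pi_{\kappa c}\omega_c\le M\theta+\sum_c\Tr(\omega_c-2^{-r}\theta I)_+ ,
 \label{eq:ideal}
\end{equation}
where $(\cdot)_+$ is the positive part. Let $L$ have rank $\varrho$. For each of the $2^\varrho$ possible values of $c$, the operator $\omega_c$ is block diagonal over the cosets of the row space of $L$. A coset containing $\nu$ strings of weight $t$ gives a rank-one block with eigenvalue $2^{-\varrho}\nu/D$. The last sum in Eq.~\eqref{eq:ideal} therefore equals
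\[
 \frac1D\sum_{|e|=t}\Big(1-\frac{\theta}{1/D+Y_e}\Big)_+ ,
\]
where $DY_e$ is the number of $\gamma\ne0$ with $|e+L^{\mathsf T}\gamma|=t$. Each such $L^{\mathsf T}\gamma$ is uniform, so $\mathbb E_LY_e\le2^{r-n}$.

Choose $\theta=1/D+\theta'$ with $\theta'=2^{r-n+\ell/2-1}$. A summand vanishes unless $Y_e>\theta'$, and then it is at most $1-\theta'/Y_e\le Y_e/(4\theta')$. Averaged over $L$, Eq.~\eqref{eq:ideal} is thus at most
\[
 \frac MD+M\theta'+\frac{2^{r-n}}{4\theta'}=\frac MD+2^{-\ell/2}.
\]
The outcome $j$ has probability $P(j,t)$, and $P(j,t)/D=\binom mj/\binom Nw$. Summing over $j\le k$ proves Eq.~\eqref{eq:attack1}.

\emph{Bit attack.} Eve instead applies independent uniformly random $X$ gates to Bob's qubits and remembers them. The test passes, $z_A$ and $b$ are independent and uniform, and verification passes with probability at least $2^{-v}$.

Condition on acceptance, on the public data and on $Hb$, and discard the rest of Eve's record. Then $z_A$ and $b$ are independent and uniform on cosets of $\ker L$. Hence $z_A$ and $\hat z$ are independent, and the keys have a product distribution $p_\kappa p'_{\kappa'}$. Its overlap with the ideal distribution is
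\[
 \sum_\kappa\min\{p_\kappa p'_\kappa,2^{-\ell}\}\le2^{-\ell/2}\sum_\kappa\sqrt{p_\kappa p'_\kappa}\le2^{-\ell/2}.
\]
This proves Eq.~\eqref{eq:attack2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(b)]
Take $w=\we-2$ and $P_1=P(k,\te-2)$. Since $\Phi(\we-1)>\eps$, Lemma~\ref{lem:hyp}(iv) gives $\Phi(w)>\eps+\mu P_1$. Part (i) gives $\Phi(w)\le(k+1)P_1$. Since $k\le m/6$, we also have $\sum_{j\le k}\binom mj\le\frac54\binom mk$. Equation~\eqref{eq:attack1} becomes
\[
 \Delta>\eps+P_1\Big[\mu-(k+1)2^{-\ell/2}-\frac{5M}{4\binom n{\te-2}}\Big].
\]
For $\ell\ge2\log N+3$, we have $(k+1)2^{-\ell/2}\le m/(\sqrt8N)<3\mu/8$. Security therefore requires $M>\frac\mu2\binom n{\te-2}$, that is,
\begin{equation}
 \ell<n-s-v-\log\binom n{\te-2}+\log\frac Nm+1 .
 \label{eq:convv}
\end{equation}
Equation~\eqref{eq:attack2} requires $v\ge\log(1/\eps)-1$. Finally, $\binom n{\te}\le\binom n{\te-2}\,n^2/(\te-1)^2$. Together these give Eq.~\eqref{eq:conv}.
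\end{proof}

The assumption on $H$ enters only through the bound on $\mathbb E_LY_e$. If the syndrome and tag are encrypted with a one-time pad, the phase attack applies with $r=0$. Equation~\eqref{eq:convv} then bounds the net key for every code, including sparse ones.

\section{Case Studies}
The comparisons below are analytical. The numbers are direct evaluations of closed formulas.

\subsection{Comparison with the Optimized Budget}
Let $\ell_\text{new}$ be the largest integer allowed by Eq.~\eqref{eq:ach}. We compare it with Eq.~\eqref{eq:trt} at the same $n$, $m$, $k$, $s$ and $\eps$.

\begin{proposition}
\label{prop:gain}
Assume Eq.~\eqref{eq:cond}. For every admissible $q$ and $v$ in Eq.~\eqref{eq:trt},
\begin{equation}
 \ell_\text{new}-\ell_\text{TRT}>2\log\frac1\eps-2\log\frac Nm-\log\frac n{\te}-9 .
 \label{eq:gain}
\end{equation}
In the limit of Corollary~\ref{cor}, the difference is at least $2\log N-O(1)$.
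\end{proposition}

\begin{proof}
Let $\tau=\lceil nq\rceil$. A pattern of total weight $k+\tau$ that passes the test leaves at least $\tau$ errors in the key rounds. Hence $\Phi(k+\tau)\le\eps_\text{PE}(q)<\eps$, and so $\tau\ge\te$.

Put $\eps'=\eps-\eps_\text{PE}(q)$. The maximum of $3c(\eps'-c)^2$ over $0<c<\eps'$ is $4\eps'^3/9$. Taking $c=2^{-v}$ gives
\begin{equation}
 \ell_\text{TRT}\le n-s-nh\Big(\frac{\tau-1}n\Big)+3\log\eps'-1 .
 \label{eq:trtup}
\end{equation}
Now $\eps'\le\eps$, and
\[
 nh\Big(\frac{\tau-1}n\Big)\ge\log\binom n{\te-1}\ge\log\binom n{\te}-\log\frac n{\te}.
\]
Theorem~\ref{thm}(a) then yields Eq.~\eqref{eq:gain}.

For the second claim, put $u=\tau-\te+1\ge1$ and $P_2=P(k,\te-1)$. Parts (i) and (iv) of Lemma~\ref{lem:hyp} give
\[
 \eps'<\Phi(\we-1)-\Phi(k+\tau)\le uP_2 .
\]
By concavity, the chord of $h$ from $(\te-1)/n$ to $(\tau-1)/n$ has slope at least $3[1-h(1/6)]>1$. Since $3\log u-(u-1)\le3$ for integer $u$, Eq.~\eqref{eq:trtup} becomes
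\[
 \ell_\text{TRT}\le n-s-nh\Big(\frac{\te-1}n\Big)+3\log P_2+2 .
\]
Stirling's formula gives $P_2=O(N^{-1/2})$ and shows that the entropy term equals $\log\binom n{\te}+\frac12\log N+O(1)$. Hence $\ell_\text{TRT}\le\ell_0-2\log N+O(1)$.
\end{proof}

For example, take $\eps=10^{-10}$, the main level studied in Ref.~\cite{TRT}. The gain exceeds 44 bits per block whenever Eq.~\eqref{eq:cond} holds with $m/N\ge0.1$ and $\te/n\ge0.01$. Being additive, it matters most for short blocks.

\subsection{Single-Photon BB84 at 100 km}
The link of Ref.~\cite{MP} produces about $1.5\times10^5$ sifted detections at an error rate near $5\%$. We use the values in Table~\ref{tab} in every formula.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Parameter & Description & Value\\ \hline
$n$ & Key rounds & $112\,500$\\
$m$ & Test rounds & $37\,500$\\
$k$ & Tolerated errors ($5\%$) & $1875$\\
$s$ & Syndrome, $\lceil1.25\,nh(0.05)\rceil$ & $40\,275$\\
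$\eps$ & Security level & $10^{-18}$\\ \hline
\end{tabular}
\caption{Parameters of the BB84 example.}
\label{tab}
\end{table}

The secret fraction optimized in Ref.~\cite{MP} is
\begin{multline}
 1-h(\tilde E)-1.25\,h(0.05)\\
 +\frac{1+\log(\eps_\text{cor}\eps_\text{h}^2)}n-7\sqrt{\frac{\log(2/\eps_\text{s})}n},
\end{multline}
where $\eps_\text{s}$ is the smoothing error and
\[
 \tilde E=0.05+\sqrt{(2/m)\ln[(m+1)/\eps_\text{PE}]}.
\]
It increases with each component. Even with all four set to $10^{-18}$, it is about $1-0.4773-0.3580-0.0016-0.1627<0.001$. No allocation therefore yields more than about a hundred bits.

For our bound, Hoeffding's inequality~\cite{Hoeffding} gives $\Phi(w)\le e^{-m\,D(k/m\|w/N)}$ for $w/N>k/m$, where $D(\cdot\|\cdot)$ is the binary relative entropy in nats. At $w=9150$ the exponent exceeds $42>\ln10^{18}$, so $\te\le7275$. At $w=7501$ the most likely number of test errors is $k$, so $\Phi(7501)\ge1/(m+1)>\eps$ and $\te\ge5627$. Thus Eq.~\eqref{eq:cond} holds.

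With $v=61$ and $\log\binom n{\te}\le nh(7275/n)<38\,900$, Theorem~\ref{thm}(a) gives
\begin{equation}
 \ell_\text{new}>33\,200\ \text{bits}.
\end{equation}
Most of this improvement over Ref.~\cite{MP} is already available from Eq.~\eqref{eq:trt}. Proposition~\ref{prop:gain} shows that we add more than 100 bits to the best value of that equation. Equation~\eqref{eq:gap} shows that, in the class of Theorem~\ref{thm}(b), fewer than 27 further bits can be obtained by any analysis or hash function.

\section{Conclusion}
We have shown that the security level of single-photon BB84 does not have to be divided among the stages of the protocol. Setting the sampling threshold at $\eps$ and the tag length at $\lceil\log(2/\eps)\rceil$ gives a closed-form key length against coherent attacks. It improves on the optimized budgets of Refs.~\cite{MP,TRT}, and two explicit attacks show that it is optimal up to the constant in Eq.~\eqref{eq:gap}.

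The security bound assumes qubit measurements, syndrome decoding and uniformizing hash matrices, which include the usual Toeplitz construction. The converse concerns the protocol of Sec.~\ref{sec:protocol}, with its fixed key basis, fixed key length and stated abort rules. It does not cover noisy preprocessing, two-way post-processing or structured codes with unencrypted syndromes. Whether the budget can also be removed for decoy-state and continuous-variable protocols remains open.

\end{document}
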